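# Resolution of the Teixeira singularity: phase selection, stable cycles and unbounded entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** At an invisible two-fold (Teixeira singularity) of a discontinuous vector field in $\mathbb R^3$, an open set of orbits can reach a single point and lose uniqueness there. We determine which continuations are selected by smoothing the discontinuity over a width $\varepsilon$. The vector fields are fully nonlinear and the transition function is general. No single continuation is selected. Orbits leave along an invariant cone with one of two phases, and both phases rotate like $\log\varepsilon+\log\log(1/\varepsilon)$. When the cone returns to the singularity, as in "nondeterministic chaos", one or two stable cycles attract the incoming orbits, apart from explicitly described exceptional orbits and phases. Under a sign condition, the topological entropy nevertheless tends to infinity.

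## 1. The problem and the results

### 1.1 Setting

Let $X^\pm$ be $C^\infty$ vector fields on an open subset of $\mathbb R^3$, let $y$ be a coordinate, and let $\Sigma=\{y=0\}$. The Filippov system equals $X^\pm$ on $\{\pm y>0\}$ and allows all convex combinations on $\Sigma$. Its regularization is
$$X_\varepsilon=p(y/\varepsilon)X^++(1-p(y/\varepsilon))X^-.$$
We assume that $p$ is $C^\infty$, that $p(-\infty)=0$ and $p(\infty)=1$, that $p'>0$ wherever $0<p<1$, and that $0\le p'(Y)\le C|Y|^{-1-\alpha}$ for some $\alpha\in(0,1)$. This covers the smooth Sotomayor–Teixeira functions and those built from $\arctan$ or $\tanh$.

Put $u=X^+y$ and $v=X^-y$. The attracting sliding region is $\Sigma\cap\{u<0<v\}$. The closed escaping region is $E=\Sigma\cap\{u\ge0\ge v\}$.

Let $O\in\Sigma$ satisfy $u=v=0$, and put $c_{ij}=X^iX^jy(O)$. Except in Theorem 4, we assume
$$c_{++}<0<c_{--},\qquad c_{+-}<0<c_{-+},\qquad c_{+-}c_{-+}<c_{++}c_{--}.\tag{1}$$
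This is the case of the invisible two-fold in which all nearby attracting sliding orbits run into $O$. In the notation of [3, 13] it is $V^\pm<0$, $V^+V^->1$.

The desingularized sliding field has a node at $O$, with eigenvalue ratio $\xi>1$. As in [11, 12], we assume $\xi\notin\mathbb N$. Put $\nu=\xi-1$, and define $\Lambda>1$ by
$$\Lambda+\Lambda^{-1}=4\,\frac{c_{+-}c_{-+}}{c_{++}c_{--}}-2 .$$

### 1.2 Previous results

The singularity goes back to Filippov [5] and Teixeira [15]. Its incoming and outgoing invariant cones are described in [3, 6]. Colombo and Jeffrey [3] showed that outgoing orbits can return to $O$ again and again, and called this *nondeterministic chaos*. Gomide and Teixeira [7] found horseshoes in the unsmoothed system when the two cones intersect, a different mechanism from the one below.

For the regularized system, Kristiansen and Hogan [11] proved that a canard persists near $O$. In [12] they solved the selection problem for the *visible–invisible* two-fold, for the piecewise linear truncation and the $\arctan$ regularization. There a single orbit is selected. For nonlinear systems they proposed an implicit hypothesis, their condition (D), which they expected to depend on the regularization.

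For the Teixeira singularity, smoothed attractors were simulated in [9]. Simpson and Jeffrey [13] argued heuristically that perturbed orbits follow the outgoing cone, and studied their phase under noise by simulation and approximation. To my knowledge, there was no theorem identifying the limits of regularized orbits beyond $O$, or describing what smoothing does to nondeterministic chaos.

### 1.3 New results

The statements use three objects, constructed below. All three depend only on $X^\pm$.

- **The outgoing cone** is a circle of distinct Filippov orbits $\Gamma_\theta$, $\theta\in\mathbb R/\mathbb Z$. They spiral out of $O$, crossing $\Sigma$ infinitely often. Each turn multiplies the distance from $O$ by approximately $\Lambda$.
- **The smooth canard** is the unique sliding orbit that passes through $O$ as a $C^\infty$ curve.
- **The basin** $\mathcal B$ is the open set of points whose Filippov orbit slides into $O$ without having met $E$ before. It carries a continuous function $a$, defined in (5). Its zero set $W$ consists of the points whose orbit merges with the smooth canard.

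**Theorem 1 (selection).** There are constants $\Delta\in(0,1)$, independent of $p$, and $\omega_p\in\mathbb R$ with the following property. Put $\Delta_+=0$, $\Delta_-=\Delta$ and
$$\omega(\varepsilon)=\frac{\log\varepsilon+\log\log(1/\varepsilon)}{2\log\Lambda}+\omega_p .\tag{2}$$
Let $\varepsilon_j\to0$ and $x_j\to x\in\mathcal B$. Consider the solutions of $X_{\varepsilon_j}$ starting at $x_j$, up to a fixed short time after the Filippov solution from $x$ reaches $O$.

(a) Suppose $x\notin W$, and let $\sigma=\operatorname{sign}a(x)$. The solutions converge uniformly if and only if $\omega(\varepsilon_j)$ converges in $\mathbb R/\mathbb Z$. If $\omega(\varepsilon_j)\to\theta$, the limit follows the Filippov solution to $O$ and then follows $\Gamma_{\theta+\Delta_\sigma}$.

(b) Suppose $x\in W$. Every subsequential limit leaves $O$ along some $\Gamma_\theta$ or along the smooth canard.

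For $x\notin W$, the limit $\varepsilon\to0$ therefore never exists, and the subsequential limits are exactly the orbits of the cone. For fixed small $\varepsilon$, the singularity resets the phase to one of two values. If instead $\log(1/\varepsilon)$ is uniformly distributed on $[n,2n]$ and $n\to\infty$, then (2) shows that the continuation converges in law to $\Gamma_\theta$ with $\theta$ uniform. This law depends on neither $x$ nor $p$.

The recurrence behind nondeterministic chaos is expressed by the following hypothesis.

**(Ret)** After leaving $O$, every $\Gamma_\theta$ lies in $\mathcal B$.

Each $\Gamma_\theta$ is then a loop from $O$ to $O$, and Filippov solutions may concatenate these loops arbitrarily. The function $a$ is constant on $\Gamma_\theta$. Its value $A(\theta)$ is continuous in $\theta$.

**Theorem 2 (stable cycles).** Assume (Ret). Let $\Omega\subset\mathbb R/\mathbb Z$ be a compact set on which $A(\theta)A(\theta+\Delta)\neq0$, and let $K\subset\mathcal B\setminus W$ be compact. For small $\varepsilon$ with $\omega(\varepsilon)\in\Omega$, consider the map of $\{+,-\}$ given by
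$$\sigma\mapsto\operatorname{sign}A(\omega(\varepsilon)+\Delta_\sigma).$$
Each cycle of this map gives an attracting periodic orbit of $X_\varepsilon$. It is $o(1)$-close to the corresponding loops $\Gamma_{\omega(\varepsilon)+\Delta_\sigma}$, and its nontrivial multipliers are $O(1/\log(1/\varepsilon))$. Every point of $K$ converges to one of these at most two orbits.

By (2), the condition $\omega(\varepsilon)\in\Omega$ has density $|\Omega|$ in the variable $\log(1/\varepsilon)$. If the zeros of $A$ form a null set, this density can be taken arbitrarily close to $1$.

**Theorem 3 (unbounded entropy).** Assume (Ret). Suppose there are $k\ge1$ disjoint closed arcs $J_i\subset\mathbb R/\mathbb Z$ such that $A$ has opposite signs at the two ends of each. For **every** small $\varepsilon$, a first-return map of $X_\varepsilon$ has a compact invariant set that is semiconjugate onto the full shift on
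$$N_\varepsilon=(k+o(1))\,\frac{\log(1/\varepsilon)}{2\log\Lambda}$$
symbols. The symbol $(i,n)$ means: make $n$ turns around the cone, then follow within $o(1)$ a loop $\Gamma_\theta$ with $\theta\in J_i$. On the corresponding compact invariant set of the flow,
$$h_{\rm top}(X_\varepsilon)\ge c\,\log\log(1/\varepsilon),\qquad c>0 .$$

Section 6 shows that the sign change is forced in the simplest geometry, and gives an example to which both theorems apply.

The method also settles the nonlinear selection problem left open in [12].

**Theorem 4.** Let $O$ be a visible–invisible two-fold satisfying conditions (A) and (B) of [12]: the fold of $X^+$ is the visible one, and the desingularized sliding field has a stable node with both eigenlines in the sliding region and $\xi\notin\mathbb N$. Allow arbitrary higher-order terms and any $p$ as above. Define $\mathcal B$ and $W$ using the sliding orbits that enter $O$ tangent to the weak eigenline. Then regularized solutions from $\mathcal B\setminus W$ converge to the Filippov solution that leaves $O$ along $X^+$.

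The exceptional set $W$ is thus explicit and independent of the regularization.

Below, $C$ and $c$ denote positive constants independent of $\varepsilon$. Estimates are uniform over the compact set of initial points under discussion.

## 2. Preliminaries

### 2.1 Away from the escaping region

The field $X_\varepsilon$ lies in the convex hull of $X^\pm$ and converges locally uniformly off $\Sigma$. So its solutions are locally equicontinuous, and their limits are Filippov solutions.

**Lemma 1.** Suppose the Filippov solutions from a compact set exist and avoid $E$ on a compact time interval. Then they are unique in forward time, the flow of $X_\varepsilon$ converges to them uniformly, and its derivative with respect to the initial point is bounded uniformly for small $\varepsilon$.

*Proof.* At each point of $\Sigma\setminus E$ we have $u<0$ or $v>0$. This is Filippov's criterion for forward uniqueness [5, §10, Theorem 2], and convergence follows by compactness. It suffices to bound the derivative locally. Off $\Sigma$, the matrix $DX_\varepsilon$ is locally bounded.

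Near a point of $\Sigma$ with $u<v$, take as coordinates $y$ and two first integrals of $X^+-X^-$. Then $DX_\varepsilon$ is a bounded matrix plus the single diagonal entry $(u-v)p'(y/\varepsilon)/\varepsilon\le0$. Gronwall's inequality gives the bound.

At any other point of $\Sigma\setminus E$, the numbers $u$ and $v$ have the same strict sign. Use $y$ as the independent variable. The equations for time and for the other two coordinates have uniformly bounded derivatives in the dependent variables, so Gronwall's inequality applies again. ∎

### 2.2 Coordinates

Replacing $X^+$ by $\lambda X^+$, with $\lambda>0$, and $p$ by $p/(p+\lambda(1-p))$ preserves all orbits and all hypotheses. Choose the positive root of
$$\lambda^2c_{++}-\lambda(c_{+-}+c_{-+})+c_{--}=0.$$
After this replacement,
$$m:=c_{++}-c_{+-}=c_{-+}-c_{--}.$$
Since $c_{+-}c_{-+}-c_{++}c_{--}=-m(c_{-+}-c_{++})$, condition (1) gives $m>0$. Set
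$$\nu=\frac{c_{--}-c_{++}}m,\qquad g_\pm=-\frac{c_{\pm\pm}}\nu,\qquad g=g_-+mp,$$
$$t=\frac{u-v}m,\qquad z=u-tg_+=v-tg_-.$$
The function $g$ increases from $g_-<0$ to $g_+>0$. The functions $(t,z,y)$ are coordinates near $O$.

Write $w=g(y/\varepsilon)$. Then $\dot y=z+tw$ exactly. At $O$ we have $\dot t=1$ and $\dot z=-(1+\nu)w$ for every $w\in[g_-,g_+]$. So $t$ can serve as the independent variable. With $'=d/dt$,
$$y'=H(t,z,y,w)(z+tw),\qquad z'=G(t,z,y,w),\tag{3}$$
where $H$ and $G$ are smooth, $H(0,0,0,w)=1$ and $G(0,0,0,w)=-(1+\nu)w$.

Let $\kappa$ be the slope of $g$ at its zero. Rescaling $\varepsilon$, we assume $\kappa=1$, and we put
$$s_\varepsilon=\sqrt{\nu\varepsilon\log(1/\varepsilon)},\qquad \omega(\varepsilon)=\log_\Lambda s_\varepsilon .$$
In terms of the original $\varepsilon$, this agrees with (2) up to $o(1)$, with $\omega_p=\frac12\log_\Lambda(\nu/\kappa)$.

### 2.3 Sliding

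Put $\zeta=-z/t$. Sliding means $y=0$ and $w=\zeta\in[g_-,g_+]$, and it is attracting for $t<0$. The sliding equation is
$$t\zeta'=f(t,\zeta):=-\zeta-G(t,-t\zeta,0,\zeta)=\nu\zeta+O(t).\tag{4}$$
This confirms that $1+\nu$ is the eigenvalue ratio $\xi$. All nearby attracting sliding orbits reach $O$, with $\zeta\to0$.

Because $\nu\notin\mathbb N$, equation (4) has exactly one $C^\infty$ solution $\zeta_0$ with $\zeta_0(0)=0$. This is classical. The Taylor coefficients are determined recursively, and the flat remainder is found by a contraction argument, integrating from $t=0$. For the same reason, every linear equation $t\zeta'=b(t)\zeta+b_1(t)$ with smooth coefficients and $b(0)=\nu$ has a smooth solution.

The solution $\zeta_0$ is the smooth canard. For another sliding orbit, the difference $q=\zeta-\zeta_0$ satisfies $tq'=(\nu+O(|t|+|q|))q$. Hence the limit
$$a(x)=(-1)^{\lfloor\xi\rfloor}\lim_{t\uparrow0}\frac{\zeta(t)-\zeta_0(t)}{|t|^\nu}\tag{5}$$
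exists along the orbit of each $x\in\mathcal B$. It vanishes only if $\zeta=\zeta_0$. Continuous dependence away from $E$, and the attractivity of the sliding region, show that $\mathcal B$ is open and $a$ is continuous.

## 3. Passage through the transition layer

Orbits enter the strip $|w|<\rho$ on their final approach to $O$. The next proposition locates the point where they leave it.

**Proposition 2.** There is a small $\rho>0$ such that each compact $K\subset\mathcal B$ admits $\delta,\delta_1>0$ with the following properties. For small $\varepsilon$, the orbit of each $x\in K$ satisfies $|w|<\rho$ at $t=-\delta$. Let $s=s(x)$ be the first later value of $t$ at which $|w|=\rho$, or put $s=\delta_1$ if there is none before $\delta_1$.

(a) The function $s$ is continuous and $s\ge(1-o(1))s_\varepsilon$. Where $s<\delta_1$, the exit is transversal and $|\zeta(s)|\le\rho/4$. Moreover, for $C\sqrt\varepsilon\le t\le s$,
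$$|\zeta(t)-\zeta_0(t)|\le Ct^\nu(|a(x)|+o(1))+C\varepsilon/t^2 .$$

(b) If $K\cap W=\emptyset$, then $\operatorname{sign}w(s)=\operatorname{sign}a(x)$ and
$$s=(1+o(1))s_\varepsilon,\qquad |\nabla_x\log s|+|\nabla_x(\zeta(s))|\le \frac C{\log(1/\varepsilon)} .$$

*Proof.* For small $w$, substitute $y=\varepsilon g^{-1}(w)$ in (3). This gives
$$\varepsilon w'=F\cdot(z+tw),\qquad z'=G.\tag{6}$$
Here $F$ and $G$ are smooth in $(t,z,w,\varepsilon)$, with $F(0)=1$, $G(0)=0$ and $G_w(0)=-\xi$.

**Step 1: a reference solution.** Fix an integer $N>\nu+1$. We construct
$$(z_c,w_c)=\sum_{n=0}^N\varepsilon^n(z_n(t),w_n(t)),\qquad (z_0,w_0)=(-t\zeta_0,\zeta_0),$$
smooth across $t=0$ and solving (6) up to $O(\varepsilon^{N+1})$. Such series are used for folded nodes in [1].

At order $\varepsilon^n$, the first equation prescribes $z_n+tw_n$ in terms of earlier coefficients. Eliminating $z_n$ from the second gives
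$$tw_n'=f_\zeta(t,\zeta_0)w_n+\text{a known smooth function}.$$
This has a smooth solution by §2.3.

**Step 2: a centre manifold.** We use the blowup chart of [11, 12]. With $\eta=\varepsilon/t^2$, equation (6) becomes
$$\eta t\,w'=F\cdot(w-\zeta),\qquad t\zeta'=-\zeta-G,\qquad t\eta'=-2\eta .$$
Thus $\eta t\,d/dt$ is a smooth vector field in $(w,\zeta,t,\eta)$. Its eigenvalues at the origin are $1,0,0,0$, and it vanishes on $\{\eta=0,\ w=\zeta\}$.

The centre manifold theorem [2] gives a locally invariant graph $w=\zeta+\eta h(\zeta,t,\eta)$ of any prescribed finite smoothness. Put $\beta=w-\zeta-\eta h$. Then
$$t\zeta'=\Phi(\zeta,t,\eta)+\beta\Theta,\qquad \beta'=\frac t\varepsilon\,\Psi\beta.\tag{7}$$
The functions $\Phi,\Theta,\Psi$ are $C^2$, the last two depend on $(\zeta,\beta,t,\eta)$, and $\Phi_\zeta(0)=\nu$, $\Psi(0)=1$.

Work in a box $|\zeta|\le\rho$, $|\beta|\le2\rho$, $|t|\le\delta_0$, $0\le\eta\le\eta_0\le1$ on which
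$$\tfrac12\le\Psi\le2,\qquad \tfrac\nu2\le\Phi_\zeta\le2\nu,\qquad |\beta\Theta_\zeta|\le\nu .$$
We fix $\rho$ first and then take $\delta_0$ and $\eta_0$ much smaller. In particular $|\eta h|\le\rho/4$. Put $t_0=\sqrt{\varepsilon/\eta_0}$.

For $t_0\le|t|\le\delta_0$, the reference solution has $\zeta_c=\zeta_0+O(\varepsilon/|t|)=O(t)$, so we may assume $|\zeta_c|\le\rho/8$. It satisfies (7) up to $O(\varepsilon^N)$. The $\beta$-equation contracts when integrated from $\pm\delta_0$ towards $\pm t_0$. Therefore
$$\beta_c=O(\varepsilon^N),\qquad t\zeta_c'=\Phi(\zeta_c,t,\eta)+O(\varepsilon^N)\qquad(t_0\le|t|\le\delta_0/2).$$
For a true solution in the box, $q=\zeta-\zeta_c$ consequently satisfies
$$tq'=\bar\Phi q+O(|\beta|+\varepsilon^N),\qquad \bar\Phi\ge\tfrac\nu2,\qquad \bar\Phi=\nu+O(|t|+\eta+|q|).\tag{8}$$

Let $\partial$ denote a derivative with respect to $x$ at fixed $t$. The variational equations are
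$$t(\partial\zeta)'=(\Phi_\zeta+\beta\Theta_\zeta)\partial\zeta+O(|\partial\beta|),\qquad (\partial\beta)'=\frac t\varepsilon\big(\Psi\partial\beta+\beta\Psi_\zeta\partial\zeta+\beta\Psi_\beta\partial\beta\big).\tag{9}$$

**Step 3: approach.** Choose $\delta<\delta_0/6$ so that all Filippov orbits from $K$ slide on $[-3\delta,0)$ with $|\zeta|<\rho/8$. By Lemma 1, on $[-3\delta,-\delta]$ the regularized orbits have $y=o(1)$ and $|\zeta|<\rho/4$.

Since $\dot y=t(w-\zeta)$, the strip $|w|\le\rho/2$ is forward invariant there. Outside it, $y$ moves towards the strip at a speed bounded below. So $|w|\le\rho/2$ on $[-2\delta,-\delta]$.

By (7), $\beta=O(e^{-c/\varepsilon})$ on $[-\delta,-t_0]$, as long as the solution stays in the box. Then (8) gives
$$|q(t)|\le|q(-\delta)|\,|t/\delta|^{\nu/2}+O(\varepsilon^N).$$
Hence the solution does stay in the box, with $|w|<\rho$, and $\int(|t|+\eta+|q|)\,dt/|t|=O(1)$. Using (8) again, together with (5), we get
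$$q(-t_0)=(-1)^{\lfloor\xi\rfloor}e^{O(1)}\varepsilon^{\nu/2}\,(a(x)+o(1)).\tag{10}$$

On $[-2\delta,-\delta]$, Lemma 1 gives $\partial\zeta=O(1)$ and $\partial\beta=O(1/\varepsilon)$. Differentiating the identity
$$\beta(-\delta)=\beta(-2\delta)\exp\int_{-2\delta}^{-\delta} \frac{t\Psi}\varepsilon\,dt$$
shows that $\partial\beta(-\delta)$ is exponentially small.

On $[-\delta,-t_0]$ the term $t\Psi\partial\beta/\varepsilon$ in (9) is damping. So Gronwall's inequality bounds $\partial\zeta$ and $\partial\beta$ by a power of $1/\varepsilon$. The second equation of (9) then shows that $\partial\beta$ stays exponentially small, and the first gives $\partial\zeta(-t_0)=O(\varepsilon^{\nu/2})$.

**Step 4: the inner region.** Put $t=\sqrt\varepsilon\,T$, $z=\sqrt\varepsilon\,Z$ and $T_0=\eta_0^{-1/2}$. On $|T|\le T_0$, equation (6) becomes
$$\frac{dw}{dT}=F\cdot(Z+Tw),\qquad \frac{dZ}{dT}=G.$$
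This depends smoothly on $\sqrt\varepsilon$. Our solution and the reference solution both tend to the zero solution of the limiting system. The linearization there is
$$\frac{dw}{dT}=Z+Tw,\qquad \frac{dZ}{dT}=-\xi w.$$
This is Weber's equation, as in [11, 12, 14]. Its solutions of polynomial growth as $T\to-\infty$ are the multiples of
$$w=e^{T^2/4}D_\nu(-T),\qquad Z=e^{T^2/4}D_{\nu+1}(-T),$$
where $D_\nu$ is the parabolic cylinder function. The classical asymptotics [16, §§16.5–16.52] give $-Z/T\sim|T|^\nu$ as $T\to-\infty$, and
$$w\sim\frac{\sqrt{2\pi}}{\Gamma(-\nu)}\,T^{-\nu-1}e^{T^2/2},\qquad Z=o(w)\qquad(T\to+\infty).$$
The gamma factor is finite and has sign $(-1)^{\lfloor\xi\rfloor}$.

On each half-line $|T|\ge T_0$, the limiting system also has the form (7), and its zero solution has $\beta=0$ because $\beta_c\to0$. So the linearized $\beta$ has constant sign on each half-line. If it vanishes, the linearized $\zeta$ has constant sign and polynomial growth.

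It follows that the linearized solution with $(\zeta,\beta)=(1,0)$ at $-T_0$ is a positive multiple of the displayed one. Its $\beta$-component at $T_0$ is therefore nonzero, with sign $(-1)^{\lfloor\xi\rfloor}$. Combining this with (10) and the mean value theorem gives
$$\begin{gathered}\beta(t_0)=e^{O(1)}\varepsilon^{\nu/2}(a(x)+o(1)),\qquad |q(t_0)|\le C\varepsilon^{\nu/2}(|a(x)|+o(1)),\\ |\partial\zeta(t_0)|+|\partial\beta(t_0)|\le C\varepsilon^{\nu/2}.\end{gathered}\tag{11}$$

**Step 5: departure.** While the solution stays in the box, $\beta$ keeps its sign, and $|\beta(\tau)|\le|\beta(t)|e^{-(t^2-\tau^2)/(4\varepsilon)}$ for $t_0\le\tau\le t$. Thus
$$\int_{t_0}^t\frac\tau\varepsilon|\beta|\,d\tau\le2|\beta(t)|,\qquad \int_{t_0}^t\Big(\frac t\tau\Big)^{3\nu}|\beta|\,\frac{d\tau}\tau\le C\eta(t)|\beta(t)|,\tag{12}$$
where $C$ depends only on $\nu$.

As long as $\int_{t_0}^t|q|\,d\tau/\tau\le1$, the propagator of (8) from $\tau$ to $t$ is at most $C(t/\tau)^\nu$. By (11) and (12),
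$$|q(t)|\le C_Kt^\nu(|a(x)|+o(1))+C\eta|\beta(t)|.\tag{13}$$
The last constant is independent of $K$ and $\eta_0$.

For small $\eta_0$ and small $\delta_1=\delta_1(K)$, estimate (13) gives $\int_{t_0}^t|q|\,d\tau/\tau\le\frac12$ and $|\zeta|\le\rho/4$ for $t\le s$. By continuation, the solution stays in the box and (13) holds on all of $[t_0,s]$. This proves the displayed estimate in (a).

At an exit we have $\rho/2\le|\beta|\le3\rho/2$, the signs of $w$ and $\beta$ agree, and $|w'|\ge cs/\varepsilon$. So exits are transversal and $s$ is continuous.

Put $\nu_1=\min(\nu,1)$. Then $\Psi=1+O(t^{\nu_1}+\eta+|\beta|)$. Integrating (7) and using (12),
$$\log\frac{\beta(t)}{\beta(t_0)}=\frac{t^2}{2\varepsilon}\big(1+O(t^{\nu_1})\big)+O\Big(1+\log\frac t{t_0}\Big).$$
By (11), at an exit the left side is at least $\frac\nu2\log(1/\varepsilon)-C$. Hence $s\ge(1-o(1))s_\varepsilon$.

If $K\cap W=\emptyset$, the left side is also at most $\frac\nu2\log(1/\varepsilon)+C$ for all $t\le s$. Hence $s=(1+o(1))s_\varepsilon$. The sign statement follows from (11).

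**Step 6: derivatives in case (b).** Put $\gamma=\partial\beta/\beta$ and $\gamma^*(t)=\sup_{[t_0,t]}|\gamma|$. By (11), $|\gamma(t_0)|\le C$. Since $s/t_0=O(\sqrt{\log(1/\varepsilon)})$, equations (9) and (12) give
$$|\partial\zeta|\le\varepsilon^{\nu/4}+C\eta|\beta|\gamma^*,\qquad |\gamma'|\le C\frac t\varepsilon\big(|\partial\zeta|+|\beta||\gamma|\big).$$
Therefore
$$\gamma^*(t)\le C+C\int_{t_0}^t\frac\tau\varepsilon|\beta|\gamma^*\,d\tau.$$
By (12) and Gronwall's inequality, $\gamma^*\le C$.

At $t=s$ we thus have $\partial w=O(1)$ and $\partial\zeta=O(\varepsilon/s^2)$. The derivative of $s$ is $-\partial w/w'=O(\varepsilon/s)$, and $\zeta'=O(1/s)$. Both gradients in (b) are therefore $O(\varepsilon/s^2)$. ∎

The exit occurs at $s\gg\sqrt\varepsilon$. The next arc has height comparable to $s^2$, so the transition layer is already thin relative to it. This is why $p$ affects the phase only through the constant $\omega_p$.

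## 4. The outgoing spiral

### 4.1 The linear model

Consider the discontinuous system (3) with $H=1$ and $G=-\xi w$. Its arcs above and below $\Sigma$ induce the maps
$$R_+(u,v)=(-u,\ v-2b_+u),\qquad R_-(u,v)=(u-2b_-v,\ -v),$$
where $b_+=c_{+-}/c_{++}>1$ and $b_-=c_{-+}/c_{--}>1$.

The matrix $R=R_-R_+$ has eigenvalues $\Lambda^{\pm1}$. It acts on the slope $r=v/u$ by
$$M(r)=\frac1{2b_--(2b_+-r)^{-1}} .$$
The map $M$ contracts $(-\infty,1]$ into a compact subset of $(0,1)$. Its fixed points $r_*<1<r^*$ solve $b_-r^2-2b_+b_-r+b_+=0$. In particular $1/r_*+1/r^*=2b_-$ and $r^*/r_*=\Lambda$.

Define
$$L(u,v)=\frac{u-v/r^*}{g_+-g_-/r^*},\qquad \ell=\log_\Lambda L .$$
Then $L\circ R=\Lambda L$. On the upward crossing sector $u>v>0$, the map $R$ therefore reads $(\ell,r)\mapsto(\ell+1,M(r))$.

The point $(t,z)=(s,0)$ has $(u,v)=s(g_+,g_-)$. An orbit leaving it upwards next crosses upwards at $\ell=\log_\Lambda s+1$. An orbit leaving it downwards does so at $\ell=\log_\Lambda s+\Delta$, where
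$$\Delta=\log_\Lambda\frac{g_+-g_-/r_*}{g_+-g_-/r^*}\in(0,1).$$

Fix a compact interval $I\subset(0,1)$. Choose it so that its interior contains $M(I)$ and the slopes of these first crossings, for all starting points with $|\zeta|\le\rho/4$.

### 4.2 Perturbation

**Lemma 3.** (a) Suppose $d=\Lambda^\ell$ and $\varepsilon/d^2$ are small, and $r\in I$. Then the map $P_\varepsilon$ between successive upward crossings is defined, also for $\varepsilon=0$, and
$$P_\varepsilon(\ell,r)=(\ell+1,M(r))+O_{C^1}\big(d+(\varepsilon/d^2)^\alpha\big),\qquad P_\varepsilon-P_0=O\big((\varepsilon/d^2)^\alpha\big).$$

(b) Suppose an orbit has $w=\pm\rho$ and $|\zeta|\le\rho/4$ at $t=s>0$, where $s$ and $\varepsilon/s^2$ are small. Consider its upward crossing at the end of the first full arc below $\Sigma$. Its coordinates $(\ell,r)$ differ by $O(s+(\varepsilon/s^2)^\alpha)$ from those of the model orbit leaving $(s,-s\zeta,0)$ into $\{\pm y>0\}$. They have bounded derivatives with respect to $(\log s,\zeta)$.

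*Proof.* Rescale by $(t,z,y,\varepsilon)=(d\hat t,d\hat z,d^2\hat y,d^2\hat\varepsilon)$, with $d=s$ in (b). The form of (3) is unchanged. Now $H-1$ and $G+\xi w$ are $O(d)$ on compact sets, together with their derivatives. Split the model orbit into finitely many pieces of two kinds.

On pieces away from $\hat y=0$, we have $g(\hat y/\hat\varepsilon)=g_\pm+O_{C^1}(\hat\varepsilon^\alpha)$. This is a regular perturbation.

On short pieces near $\hat y=0$, the factor $\hat z+\hat tw$ is bounded away from zero for all relevant $w$. At a crossing this holds for every $w\in[g_-,g_+]$. At the initial point in (b) it holds for $\pm w\ge\rho$, an inequality that persists because $g$ is monotone.

On these pieces use $\hat y$ as the independent variable. The equations are smooth in $(\hat t,\hat z,w)$, and $w$ is a prescribed function of $\hat y$ with
$$\int_{-1}^1|g(\hat y/\hat\varepsilon)-g_{\operatorname{sign}\hat y}|\,d\hat y=O(\hat\varepsilon^\alpha).$$
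In (b), the initial level is fixed and is $O(\hat\varepsilon)$. Gronwall's inequality for the solution and its variational equation proves all the claims. ∎

The model map is $1$-Lipschitz in the maximum norm. Along an orbit, the errors in Lemma 3(a) form two geometric series. By induction, there is an $\ell_0$ such that, whenever $\ell+n\le\ell_0+1$ and $\hat\varepsilon=\varepsilon\Lambda^{-2\ell}$ is small,
$$\begin{gathered}P^n_\varepsilon(\ell,r)=(\ell+n,M^n(r))+O(\Lambda^{\ell+n}+\hat\varepsilon^\alpha),\\ \|DP_\varepsilon^n\|\le C,\qquad |P_\varepsilon^n-P_0^n|\le C\hat\varepsilon^\alpha.\end{gathered}\tag{14}$$
The constants are independent of $n$.

### 4.3 The cone and its phase

For $\theta\le\ell_0$, define
$$\Gamma(\theta)=\lim_{n\to\infty}P_0^n(\theta-n,r).\tag{15}$$
For $n>j$, the estimates (14) give
$$|P_0^n(\theta-n,r)-P_0^j(\theta-j,r_*)|\le C\big(\Lambda^{\theta-j}+|M^{n-j}(r)-r_*|\big).$$
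So the limit exists uniformly, is independent of $r\in I$, and is continuous in $\theta$. It satisfies
$$P_0\Gamma(\theta-1)=\Gamma(\theta),\qquad \Gamma(\theta)=(\theta,r_*)+O(\Lambda^\theta).$$

The points $\Gamma(\theta-n)$ thus lie on a single crossing orbit, which we call $\Gamma_\theta$. It emanates from $O$ in finite time because $\dot t\ge c$ near $O$. Crossing orbits are unique in both time directions, so the last estimate shows that distinct classes $\theta\bmod 1$ give distinct orbits. It also follows that $\theta\mapsto\Gamma(\theta)$ is injective.

Now consider an orbit from $K$ that exits at $t=s$ on the side $\sigma=\operatorname{sign}w(s)$. Number its upward crossings so that the one in Lemma 3(b) has number $1$ if $\sigma=+$, and number $0$ if $\sigma=-$.

**Proposition 4.** Suppose $s\to0$ as $\varepsilon\to0$, and $\theta=\log_\Lambda s+\Delta_\sigma+n$ stays in a compact subset of $(-\infty,\ell_0)$. Then crossing number $n$ lies at $\Gamma(\theta)+o(1)$. If $K\cap W=\emptyset$, its derivative with respect to $x$ is $O(1/\log(1/\varepsilon))$.

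*Proof.* Proposition 2(a) gives $\varepsilon/s^2\to0$ and $\zeta(s)\to0$. By Lemma 3(b), the first numbered crossing has the value of $\ell$ computed in §4.1, up to $o(1)$. Since $n\to\infty$, the first claim follows from (14) and the uniform limit (15). The second follows from the chain rule, Proposition 2(b), Lemma 3(b) and (14). ∎

## 5. Proofs of the theorems

### Proof of Theorem 1

Every subsequence of the solutions has a further subsequence converging to a Filippov solution. By Lemma 1, this limit agrees with the solution from $x$ until it reaches $O$. It cannot rest at $O$, because $\dot t\ge c$.

(a) Suppose $\omega(\varepsilon_j)\to\theta$ modulo $1$. Proposition 2(b) gives exit side $\sigma$ and $\log_\Lambda s=\omega(\varepsilon_j)+o(1)$. By Proposition 4, the limit passes through $\Gamma(\theta+\Delta_\sigma-n)$ for all large $n$. So it follows $\Gamma_{\theta+\Delta_\sigma}$. Distinct limit points of $\omega(\varepsilon_j)$ give distinct limits, which proves the converse.

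(b) Pass to a subsequence along which $s(x_j)$ converges. If its limit is $0$, pass to a further subsequence along which the exit side is constant and $\log_\Lambda s$ converges modulo $1$, and argue as in (a). If its limit is positive, then $y\to0$ up to that value of $t$, and Proposition 2(a) gives $\zeta\to\zeta_0$. ∎

### Proof of Theorem 2

Choose $\theta_\sigma\in[\ell_0-2,\ell_0-1]$ congruent to $\omega(\varepsilon)+\Delta_\sigma$ modulo $1$. Let $\mathcal D_\sigma\subset\Sigma$ be the closed disc centred at $\Gamma(\theta_\sigma)$, in the coordinates $(\ell,r)$, with a small fixed radius. Since $\Omega$ is compact and $\Delta\notin\mathbb Z$, we can choose the radius so that the two discs are disjoint and lie in a fixed compact subset of $\mathcal B\setminus W$.

Let $\sigma'=\operatorname{sign}A(\theta_\sigma)$. By Propositions 2(b) and 4, the flow maps $\mathcal D_\sigma$ into an $o(1)$-neighbourhood of the centre of $\mathcal D_{\sigma'}$, with derivative $O(1/\log(1/\varepsilon))$.

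The contraction principle gives one attracting periodic orbit for each cycle of $\sigma\mapsto\sigma'$. Together these orbits attract both discs. They follow the stated loops by Theorem 1. Finally, the same two propositions show that the flow carries $K$ into $\mathcal D_+\cup\mathcal D_-$. ∎

### Proof of Theorem 3

We use a crossing argument of the type introduced by Kennedy and Yorke [10].

*The section.* Lift the arcs $J_i$ to disjoint intervals inside an interval of length less than $1$ in $(-\infty,\ell_0)$. Let $Q_i\subset\Sigma\cap\mathcal B$ be thin, disjoint, compact neighbourhoods of $\Gamma(J_i)$ in $\Sigma$, and put $Q=\bigcup Q_i$.

In each $Q_i$, fix neighbourhoods of the two endpoints of $\Gamma(J_i)$ on which $a\ge c$ and $a\le-c$, respectively. Call a path a *crossing path* if it lies in some $Q_i$ and joins these two neighbourhoods. The arcs $\Gamma(J_i)$ are crossing paths.

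*The symbols.* Apply Proposition 2 with $K=Q$. Take as symbols the pairs $(i,n)$ such that
$$J_i-n\subset\Big[\log_\Lambda(2s_\varepsilon),\ \log_\Lambda\frac1{\log(1/\varepsilon)}\Big].$$
Their number $N_\varepsilon$ has the stated asymptotics. Define
$$Q_{i,n}=\{x\in Q:\ \text{the exit is upward and }\log_\Lambda s(x)+n\in J_i\}.$$
These sets are compact and pairwise disjoint. For $x\in Q_{i,n}$, let $\mathcal P(x)$ be crossing number $n$. The map $\mathcal P$ is continuous, and Proposition 4 gives, uniformly,
$$\mathcal P(x)=\Gamma(\log_\Lambda s(x)+n)+o(1)\in Q_i.\tag{16}$$

*The crossing property.* Take any crossing path. By Proposition 2(b), its two ends exit on opposite sides, both with $s<2s_\varepsilon$. The exit side is locally constant where $s<\delta_1$, so $s=\delta_1$ somewhere on the path.

Between the end that exits upward and the first such point, all exits are upward and $s$ runs continuously from below $2s_\varepsilon$ to $\delta_1$. So for every symbol $(i,n)$ there is a subpath in $Q_{i,n}$ along which $\log_\Lambda s+n$ traverses $J_i$. By (16), its image is again a crossing path.

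By induction, every finite word of symbols is realized by an orbit of $\mathcal P$. By compactness, so is every bi-infinite word. The itinerary map is the required semiconjugacy.

*Entropy.* The Filippov orbit from a point of $\bigcup\Gamma(J_i)$ does not meet this set again before reaching $O$. This follows from backward uniqueness of crossing orbits, since all the $J_i$ lie in an interval of length less than $1$. The earlier outgoing crossings $\Gamma(\theta-j)$, with $\theta\in\bigcup J_i$ and $j\ge1$, also avoid it.

Hence, for thin $Q$ and small $\varepsilon$, the map $\mathcal P$ is the first return to $Q$. Return times are bounded independently of $\varepsilon$, by Lemma 1 and because $\dot t\ge c$ near $O$. The variational principle and Abramov's formula now give $h_{\rm top}(X_\varepsilon)\ge c\log N_\varepsilon$. ∎

### Proof of Theorem 4

Let $X_0=p_0X^++(1-p_0)X^-$ be the convex combination that equals, at $O$, the limiting sliding velocity along the weak eigenline. Put
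$$m=X_0(u-v)(O)>0,\qquad t=\frac{u-v}m,\qquad z=p_0u+(1-p_0)v,\qquad g=m(p-p_0).$$
Again $\dot y=z+tw$. At $O$ we have $\dot t=1+O(w)$ and $\dot z=-\xi w$.

After normalizing $\kappa=1$, equation (6) holds for small $w$. The constructions of §2.3 apply to the sliding orbits with $\zeta\to0$. The proof of Proposition 2 used only these facts and Lemma 1, provided the entry into the strip in Step 3 is read in the original time. So orbits from $\mathcal B\setminus W$ exit at $s\sim s_\varepsilon$ with $\zeta\to0$.

Rescale by $d=s$ as in Lemma 3, and rescale time by the same factor. Any limit is a Filippov solution of the piecewise linear truncation. It starts on the weak eigenline in the escaping region and leaves $\Sigma$ at once.

If it leaves upwards, it enters $\{y>0,\ u>0\}$. If it leaves downwards, its $X^-$-arc lands strictly outside the funnel, that is, the sector of sliding orbits entering $O$. This is the lemma on the map $\vartheta$ in [12, §1.6 and Appendix A]. The limit then crosses upwards or slides to the visible fold. So it again enters $\{y>0,\ u>0\}$ in finite time, without meeting $E$.

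In both cases the regularized orbit reaches a point at distance $O(s)$ from $O$ with $y\ge cs^2$, $u\ge cs$ and $|v|\le Cs$. From then on, while it is near $O$ and $y\ge cs^2$, we have
$$p=1-o(1),\qquad \dot u\ge c_{++}/2>0,\qquad |\dot v|\le C.$$
Thus $|v|\le Cu$ and $\dot y=pu+(1-p)v>0$, so the inequality $y\ge cs^2$ persists. Along the orbit $X_\varepsilon=X^++o(1)$, and the orbit converges to the $X^+$-orbit of $O$. ∎

## 6. When the hypotheses hold

### 6.1 The sign change is forced in the simplest geometry

**Proposition 5.** Assume (Ret). Suppose the loops $\Gamma_\theta$ stay in an open set in which $(u,v)$ are coordinates on $\Sigma$ and both fold lines are invisible. Suppose also that $a$ is defined and has opposite signs on the two edges of the quadrant $S=\{u\le0\le v\}$, as it does near $O$. Then $A$ takes both signs.

*Proof.* Let $n(\theta)$ be the number of $X^-$-arcs between $\Gamma(\theta)$ and the first landing in $S$. Since $n(\theta-1)=n(\theta)+1$, this function is not locally constant everywhere.

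It is locally constant wherever the landing has $v>0$. Indeed, all arcs arrive transversally, and moving a landing point across the edge $u=0$ adds only a short $X^+$-arc. So some $\Gamma_\theta$ lands on the edge $v=0$. Counting $X^+$-arcs shows in the same way that some $\Gamma_\theta$ lands on the edge $u=0$. ∎

### 6.2 An example

In coordinates $(u,v,y)$, start from
$$X^+=(-1,-5,u),\qquad X^-=(5,1,v).$$
Here $\xi=3/2$ and $b_\pm=5$. With $\mu=5+2\sqrt6$, we have $\Lambda=\mu^2$, $r_*=1/\mu$ and $r^*=\mu$. The smooth canard is the line $u=-v$ in $\Sigma$.

Choose a smooth nondecreasing function $\chi$ that vanishes for $v\le1$ and equals a large constant for $v\ge1+\gamma$, where $\gamma>0$ is small. Choose a smooth cutoff $\psi(u)\in[0,1]$ that vanishes near $0$ and equals $1$ for $u\ge1/\mu$.

Modify the $v$-component of $X^+$ on the middle thirds of its arcs so that the upper half-return map becomes
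$$(u,v)\mapsto R_+\big(u,\ v+\psi(u)\chi(v)\big).$$
This is done by suspending the isotopy $v\mapsto v+\tau\psi(u)\chi(v)$, $0\le\tau\le1$. It changes nothing near $\Sigma$. At an upward crossing, call $(v+\psi\chi)/u$ the *modified slope*.

If the modified slope ever exceeds $\mu$, the orbit lands in $S\setminus\{O\}$ after finitely many turns. Indeed, the modification only increases slopes, $M(r)>r$ between $\mu$ and the pole of $M$, and slopes at or beyond the pole lead directly to $S$. From $S$, every orbit slides into $O$.

Each cone orbit has a first upward crossing with $v\ge1$. There $u=\mu v$ and $v<\Lambda$. Let $r$ be its modified slope. If $r>\mu$, the orbit returns to $O$. Otherwise $v<1+\gamma$, and the next upward crossing is at
$$v_1=(10-r)u\ge v,\qquad u_1=\big(10(10-r)-1\big)u\in[1/\mu,\ \Lambda u].$$
There are two cases.

- If $v_1\ge1+\gamma$, the new modified slope exceeds $\mu$, because $\chi(v_1)$ is large.
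- If $v_1<1+\gamma$, then $r=\mu+O(\gamma)$ and $v_1/u_1=\mu+O(\gamma)$. But $\chi(v_1)\ge\chi(v)=(r-1/\mu)u$ is bounded away from zero. For small $\gamma$, the new modified slope again exceeds $\mu$.

Thus (Ret) holds. By Proposition 5, $A$ changes sign, and Theorem 3 applies.

For $v\in[1+\gamma,\Lambda]$, the orbit lands at once in $S$, on a fixed side of the canard. So $A$ has constant sign outside an arc of length $\log_\Lambda(1+\gamma)$. Theorem 2 therefore applies on a set of density at least $1-2\log_\Lambda(1+\gamma)$.

As $\varepsilon\to0$, the two selected phases pass in turn through the part of that short arc where $A$ has the other sign. All three alternatives in Theorem 2 then recur infinitely often: one stable single loop, two coexisting stable loops, and one stable double loop.

### 6.3 What remains open

The results do not cover integer $\xi$. They do not describe the attractors when a selected phase approaches a zero of $A$, and they give no upper bound on the entropy.
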